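# Optimal bail-out dividends from one pathwise inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mata López, Noba, Pérez and Yamazaki proved that a double barrier strategy is optimal in the bail-out dividend problem for a Lévy process with two-sided jumps and a concave terminal payoff. They also extended this to regime switching. We derive both theorems from one elementary inequality for deterministic paths. The proof uses no generator, Itô formula, dynamic programming or time discretisation, and it never differentiates a value function. It identifies the optimal barrier as a quantile of a maximal drawdown.

## 1. The theorems

### The Lévy model

Let $X$ be a real Lévy process started at $x$, with $\mathbb E|X_1|<\infty$. Fix $\beta>1$ and $q,r>0$, and put $\alpha=q+r$. Let $w:[0,\infty)\to\mathbb R$ be continuous, nondecreasing and concave, with right derivative satisfying
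$$w'_+(0)\le \beta\alpha/r,\qquad w'_+(\infty)<\alpha/r. \tag{1}$$

A *strategy* $\pi=(L,R)$ consists of cumulative dividends $L$ and capital injections $R$. Both are adapted, nondecreasing and right-continuous, with $L_{0-}=R_{0-}=0$. The surplus $U=X-L+R$ must stay nonnegative. The strategy is *admissible* if $\mathbb E_x\int_{[0,\infty)}e^{-\alpha t}\,dR_t<\infty$. Its value is
$$V_\pi(x)=\mathbb E_x\Big[\int_{[0,\infty)}e^{-\alpha t}(dL_t-\beta\,dR_t)+r\int_0^\infty e^{-\alpha t}w(U_t)\,dt\Big].$$

The *double barrier strategy* $\pi^b$ reflects $X$ in $[0,b]$; see Section 2. Put $D_t=\sup_{s\le t}X_s-X_t$ and $\kappa_b=\inf\{t\ge0:D_t>b\}$. Define
$$g(b)=\beta\,\mathbb E\,e^{-\alpha\kappa_b}+r\,\mathbb E\int_0^{\kappa_b}e^{-\alpha t}w'_+(b-D_t)\,dt,\qquad b^*=\inf\{b\ge0:g(b)<1\}.$$
These are the function and the barrier of [1], because $b-D$ is the process started at $b$ and reflected from above at $b$.

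**Theorem 1** (cf. [1, Theorem 3.1]). *The barrier $b^*$ is finite, and $\pi^{b^*}$ is well defined and admissible. For every $x\in\mathbb R$ and every admissible $\pi$, we have $V_\pi(x)\le V_{\pi^{b^*}}(x)$.*

### The regime-switching model

Let $(X,H)$ be a Markov additive process, where $H$ is a Markov chain on a finite set $E$. While $H=i$, the process $X$ moves as a Lévy process $X^i$. When $H$ switches from $i$ to $j$, $X$ makes an independent jump whose law depends on $(i,j)$. Assume that these jumps and all the $X^i_1$ are integrable.

Given $q:E\to(0,\infty)$, put $\Lambda_t=\int_0^tq(H_s)\,ds$ and
$$V_\pi(x,i)=\mathbb E_{x,i}\int_{[0,\infty)}e^{-\Lambda_t}(dL_t-\beta\,dR_t).$$
Strategies are now adapted to $(X,H)$. They are admissible if $\mathbb E_{x,i}\int_{[0,\infty)} e^{-\Lambda_t}dR_t<\infty$.

**Theorem 2** (cf. [1, Theorem 4.1]). *There is $b\in[0,\infty)^E$ such that reflection of $X$ in $[0,b_{H_t}]$ is well defined, admissible and optimal for every $(x,i)$.*

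### Previous work

Double barrier strategies were proved optimal for spectrally negative processes by Avram, Palmowski and Pistorius [2], and for spectrally positive ones by Bayraktar, Kyprianou and Yamazaki [3]. Both proofs use scale functions. Noba [4] treated two-sided jumps without a terminal payoff.

Theorems 1 and 2 are due to Mata López, Noba, Pérez and Yamazaki [1]. They exclude driftless compound Poisson processes. In the unbounded variation case they also assume smoothness of a resolvent [1, Assumption 3.1]. Building on [4, 5], they differentiate the value of $\pi^b$ in $b$ and in $x$, prove smooth fit, establish the variational inequalities, and apply an Itô-type verification lemma. Theorem 2 then follows by dynamic programming and a contraction argument, as in [6].

More recently, Noba [7] treated general modulating processes and dispensed with the smoothness assumption. He solves by dynamic programming a problem in which dividends are paid only at renewal times. He then recovers results of [1] by letting the intervals between those times shrink.

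### What is new

The contribution is the proof. Lemma 3 compares the barrier strategy with any other strategy on a single path, and taking expectations gives Theorem 1, including admissibility. Theorem 2 follows from the same lemma once Brouwer's theorem has selected the barriers. No result from the control literature is used. The two extra hypotheses of [1] are not needed, although in view of [7] I claim no priority for that.

Several familiar ideas lie behind the argument:

- Following a marginal unit of surplus until it is needed is the basis of the link between singular control and optimal stopping [8, 9].
- Proving optimality by a supporting linear functional is in the spirit of [10].
- Pathwise comparison with controls that may see the future is in the spirit of [11].
- The last step is the critical-fractile argument for the newsvendor problem.

## 2. Standard facts

We identify a nondecreasing right-continuous function $L$ with its measure, so that $L_s=L([0,s])$. Given a càdlàg path $X$ on $[0,t]$, call a pair $(L,R)$ of finite measures on $[0,t]$ *feasible* if $X-L+R\ge0$.

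Let $B\ge0$ be a right-continuous step function. The *reflection of $X$ in $[0,B]$* is the pair $(L^*,R^*)$ of mutually singular finite measures such that $U^*=X-L^*+R^*$ satisfies
$$0\le U^*\le B,\qquad L^*(\{s:U^*_s<B_s\})=0,\qquad R^*(\{s:U^*_s>0\})=0 .$$

**Skorokhod reflection.** For constant $B>0$, the reflection exists, is unique, and is a measurable non-anticipating function of $X$; see [12]. For $B=0$ the same is true if $X$ has finite variation, since the reflection is then the Jordan decomposition of $X$. By concatenation it is true for any step function $B$, provided $X$ has finite variation on the steps where $B=0$.

We also use Skorokhod's one-sided formula. The path started from $B_s$ at time $s$, driven by $X$ and reflected only from above at $B$, is
$$Y_v=\inf_{s\le u\le v}\,(B_u+X_v-X_u),\qquad v\ge s. \tag{2}$$

**Lévy processes.** Besides the strong Markov property, we use two facts [13, Theorems 21.9 and 25.18].

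- A Lévy process that is not of finite variation has, almost surely, infinite variation on every interval $[0,t]$ with $t>0$.
- If $\mathbb E|X_1|<\infty$, then $\mathbb E\sup_{s\le1}|X_s|<\infty$. Consequently $\mathbb E\sup_{s\le t}|X_s|=O(1+t)$.

## 3. The pathwise inequality

**Lemma 3.** *Let $(L^*,R^*)$ be the reflection in $[0,B]$ of a càdlàg path $X$ on $[0,t]$. Let $\varepsilon\ge0$, and let $A$ be a real function with $B-\varepsilon\le A\le B$. Call $u\in[0,t]$ a* peak *if $X_u-X_v>A_u$ for some $v\in[u,t]$, and put*
$$J=\{s\in[0,t]:\text{there is a peak in }[s,t]\}.$$
*Then every feasible pair $(L,R)$ satisfies*
$$R^*_t-L^*(J)\le R_t-L(J)+\varepsilon .$$

For $\varepsilon=0$ the meaning is as follows. Charge all injections, and credit exactly those dividends that are followed by a drawdown larger than the barrier. Then the barrier strategy is the cheapest on every path.

*Proof.* The set $J$ is an initial interval of $[0,t]$, possibly empty. Let $I=[0,t]\setminus J$. Feasibility and $R_v\le R_t$ give
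$$-X_v\le R_t-L_v\qquad(0\le v\le t). \tag{3}$$

*Case 1: $R^*(I)=0$.* If $J$ is empty, the claim reads $0\le R_t+\varepsilon$. Otherwise let $u$ be a peak, and take $v\ge u$ with $X_u-X_v>A_u$. By (3),
$$R^*_u-L^*_u=U^*_u-X_u\le A_u+\varepsilon-X_u<\varepsilon-X_v\le\varepsilon+R_t-L_u .$$
Apply this to peaks $u_1\le u_2\le\cdots$ with $\bigcup_n[0,u_n]=J$, and let $n\to\infty$. Since $R^*(J)=R^*_t$, the claim follows.

*Case 2: $R^*(I)>0$.* Suppose that $s\in I$ and $U^*_s=B_s$. There is no peak in $[s,t]$ and $A\le B$, so the path (2) is nonnegative. It therefore solves the two-sided reflection problem after time $s$ without any injection. By uniqueness, $R^*((s,t])=0$.

For $L^*$-almost every $s$ we have $U^*_s=B_s$, and also $R^*(\{s\})=0$ by mutual singularity. Hence, by Fubini's theorem,
$$0=\int_I R^*([s,t])\,dL^*_s=\int_I L^*(I\cap[0,v])\,dR^*_v .$$
So $R^*$-almost every $v\in I$ satisfies $L^*_v=L^*(J)$, as well as $U^*_v=0$. For such $v$, (3) gives
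$$R^*_v-L^*(J)=-X_v\le R_t-L_v\le R_t-L(J).$$
These $v$ carry all of the positive mass $R^*(I)$, so the supremum of $R^*_v$ over them is $R^*_t$. This proves the claim. ∎

## 4. Proof of Theorem 1

### Step 1. The barrier is a quantile

Let $T$ be exponential with rate $\alpha$. By (1) and the assumptions on $w$, there is a random variable $Z\in[0,\infty]$ with
$$\mathbb P(Z>z)=\frac{r}{\alpha\beta}\,w'_+(z),\qquad z\ge0 .$$
Take $X,T,Z$ independent. We think of $Z$ as a final claim arriving after time $T$. Note that $\bar X:=\sup_{s\le T}|X_s|$ is integrable.

Integration gives $\frac r\alpha(w(y)-w(0))=\beta\,\mathbb E[y\wedge Z]$. Therefore, for admissible $\pi$,
$$V_\pi(x)=\frac r\alpha w(0)+\mathbb E[L_T-\beta N],\qquad\text{where } N:=R_T-U_T\wedge Z. \tag{4}$$
Here $R_T$ is integrable by admissibility. So are $L_T$, $U_T$ and $N$, because $L_T+U_T=X_T+R_T$.

For $s\le T$, let $M_s$ be the maximal drawdown from time $s$ on, including the final claim:
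$$M_s=\max\Big\{\sup_{s\le u\le v\le T}(X_u-X_v),\ \sup_{s\le u\le T}(X_u-X_T)+Z\Big\},\qquad M=M_0 .$$
The two terms defining $g(b)$ equal $\beta\,\mathbb P(\kappa_b\le T)$ and $\beta\,\mathbb P(T<\kappa_b,\ D_T+Z>b)$. Since $\mathbb P(T=\kappa_b)=0$, their sum is
$$g(b)=\beta\,\mathbb P(M>b). \tag{5}$$

Use (5) to define $g$ on all of $\mathbb R$, so that $g=\beta$ on $(-\infty,0)$. Then $g$ is nonincreasing and right-continuous, and $g(\infty)=\beta\,\mathbb P(Z=\infty)<1$ by (1). Hence $b:=b^*$ is finite, and
$$g(b)\le1\le g(a)\qquad\text{for all }a<b. \tag{6}$$

If $b=0$, then $\mathbb P(M=0)\ge1-1/\beta>0$. In that case $X$ is nondecreasing on $[0,T]$ with positive probability, so it has finite variation. Thus $\pi^b=(L^*,R^*)$ is always well defined. Write $U^*$ for its surplus, and put $N^*=R^*_T-U^*_T\wedge Z$.

### Step 2. Apply the lemma

For $a\le b$ let $J_a=\{s\in[0,T]:M_s>a\}$. We claim that every strategy satisfies
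$$N^*-L^*(J_a)\le N-L(J_a)+b-a\qquad\text{a.s.} \tag{7}$$

Fix an outcome. If $Z=\infty$, replace it by a finite number larger than $b$ and $U_T$. This changes none of $N$, $N^*$ and $J_a=[0,T]$.

Freeze the path and both strategies at time $T$. At time $T+1$, let the path jump down by $Z$ and let each strategy inject its shortfall. The total injections become $R_T+(Z-U_T)^+=N+Z$ and $N^*+Z$. The extended $\pi^b$ is the reflection of the extended path in $[0,b]$.

Now apply Lemma 3 on $[0,T+1]$ with $B=b$, $A=a$ and $\varepsilon=b-a$. Since $J\cap[0,T]=J_a$ and no dividends are paid after $T$, this gives (7).

### Step 3. Use adaptedness

Take any strategy, admissible or not. For $y>0$ let $\tau_y=\inf\{s\ge0:L_s\ge y\}$. We have $\{\tau_y\le s\}=\{L_s\ge y\}$. So $\tau_y$ is a stopping time, and the measure $L$ is the image of Lebesgue measure under $y\mapsto\tau_y$.

By the strong Markov property and the lack of memory of $T$, the conditional law of $M_{\tau_y}$ given $\tau_y\le T$ is the law of $M$. Hence, for every Borel set $C\subset[0,\infty]$,
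$$\mathbb E\,L(\{s\le T:M_s\in C\})=\int_0^\infty\mathbb P(\tau_y\le T,\ M_{\tau_y}\in C)\,dy=\mathbb P(M\in C)\,\mathbb E L_T. \tag{8}$$

### Step 4. Admissibility

Use (7) with $a=b$ and the strategy $L=0$, $R_t=\sup_{s\le t}(-X_s)^+$. It gives $N^*-L^*(J_b)\le\bar X$. Also $L^*_T=X_T+R^*_T-U^*_T\le\bar X+N^*$. Adding these inequalities,
$$L^*([0,T]\setminus J_b)\le2\bar X .$$
By (8), the left side has expectation $\mathbb P(M\le b)\,\mathbb EL^*_T$. By (6), $\mathbb P(M\le b)\ge1-1/\beta>0$. So $L^*_T$ is integrable, and so is $R^*_T\le b+\bar X+L^*_T$. Thus $\pi^b$ is admissible.

### Step 5. Optimality

Let $\pi$ be admissible, and put $\Delta=\mathbb E[L_T-L^*_T]$. Take expectations in (7) and use (8) and (5). This gives
$$\beta\,\mathbb E[N^*-N]\le-g(a)\Delta+\beta(b-a).$$
By (4),
$$V_\pi(x)-V_{\pi^b}(x)\le(1-g(a))\,\Delta+\beta(b-a)\qquad\text{for every }a\le b .$$
If $\Delta\le0$, take $a=b$. If $\Delta>0$, take $a<b$ and let $a\uparrow b$. In both cases (6) gives $V_\pi(x)\le V_{\pi^b}(x)$. ∎

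**Remark.** The only property of $b^*$ used is (6). So every $b\in[0,\infty)$ with $\mathbb P(M>b)\le1/\beta\le\mathbb P(M\ge b)$ is an optimal barrier. The barrier $b^*$ is the largest of these quantiles.

## 5. Proof of Theorem 2

The argument is the same, without the final claim. The extra work is to choose all the quantiles at once.

Let $e$ be an independent standard exponential variable, and define $T$ by $\Lambda_T=e$. Then $V_\pi=\mathbb E[L_T-\beta R_T]$, and admissibility means $\mathbb ER_T<\infty$.

The variable $\bar X=\sup_{s\le T}|X_s|$ is again integrable. Indeed, given $H$, each sojourn and each switch within a unit time interval contributes a bounded amount to the expected oscillation of $X$. The number of switches in such an interval has bounded mean, and $T\le e/\min q$.

Write $\mathbb P_i=\mathbb P_{0,i}$. The strong Markov property and the lack of memory of $e$ give the following *restart property*. For a stopping time $\tau$, conditionally on the past up to $\tau$ and on $\tau\le T$, the triple $(X_{\tau+\cdot}-X_\tau,\,H_{\tau+\cdot},\,T-\tau)$ has the law of $(X,H,T)$ under $\mathbb P_{H_\tau}$.

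Let $M^j$ be the largest drawdown that starts in regime $j$:
$$M^j=\sup\{X_u-X_v:\ 0\le u\le v\le T,\ H_u=j\},\qquad\sup\emptyset=-\infty .$$
For $a\in\mathbb R^E$ put $p_i(a)=\mathbb P_i(M^j>a_j\text{ for some }j)$. We would like to solve $p_i(b)=1/\beta$ for all $i$. The $M^j$ may have atoms, so we break ties at random, using the distributional transform [14].

**Lemma 4.** *There are $b\in[0,\infty)^E$ and a probability vector $(\theta_S)_{S\subset E}$ such that*
$$\lim_{\varepsilon\downarrow0}\sum_{S\subset E}\theta_S\,p_i(b-\varepsilon\mathbf 1_S)=1/\beta\qquad\text{for all }i\in E. \tag{9}$$

*Proof.* Only countably many $m\ge0$ satisfy $\mathbb P_i(M^j=m)>0$ for some $i,j$. Choose a probability measure $\mu$ on $[0,\infty)$ with full support and with an atom at each such $m$. Let $F$ be its distribution function. With independent uniform variables $\xi_j$ on $(0,1)$, put
$$W_j=F(M^j-)+\xi_j\,\mu(\{M^j\})\quad\text{if }M^j\ge0,\qquad W_j=-1\quad\text{otherwise}.$$
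Then $W_j<1$, and the law of $W_j$ under each $\mathbb P_i$ has no atom in $[0,1]$. So the functions
$$h_i(y)=\mathbb P_i(W_j>y_j\text{ for some }j)$$
are continuous on $[0,1]^E$. Moreover $h_i(y)=1$ when $y_i=0$, because $M^i\ge0$ under $\mathbb P_i$.

By Brouwer's theorem, the map sending $y$ to the projection of $(y_i+h_i(y)-1/\beta)_{i\in E}$ onto $[0,1]^E$ has a fixed point $y$. No coordinate of $y$ is $0$, since $\beta>1$. Thus $h_i(y)=1/\beta$ if $y_i<1$, and $h_i(y)\ge1/\beta$ if $y_i=1$.

Suppose that $K=\{j:y_j=1\}$ contains a state $i$. Let $\sigma$ be the exit time of $H$ from $K$. Only indices $j\notin K$ can satisfy $W_j>y_j$, and these regimes are not visited before $\sigma$. The restart property gives
$$h_i(y)=\mathbb E_i[h_{H_\sigma}(y);\,\sigma\le T]=\mathbb P_i(\sigma\le T)/\beta<1/\beta ,$$
a contradiction. So $y_i<1$ and $h_i(y)=1/\beta$ for all $i$.

Choose $b_j\in[0,\infty)$ with $F(b_j-)\le y_j\le F(b_j)$. Let $\theta$ be the law of the random set
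$$\Sigma=\{j:F(b_j-)+\xi_j\,\mu(\{b_j\})>y_j\},$$
which is independent of $(X,H,T)$. Since $F$ is strictly increasing on $[0,\infty)$, we have $W_j>y_j$ exactly when $M^j>b_j$, or when $M^j=b_j$ and $j\in\Sigma$. Hence the limit in (9) equals $h_i(y)=1/\beta$. ∎

*Proof of Theorem 2.* Take $b$ from Lemma 4. By monotonicity, $p_i(b)\le1/\beta$ for all $i$. If $b_i=0$, then $\mathbb P_i(M^i=0)>0$, so $X^i$ has finite variation, as in Step 1. The reflection $(L^*,R^*)$ of $X$ in $[0,b_H]$ is therefore well defined.

Fix the initial state. For a strategy $(L,R)$ put $\ell_i=\mathbb E\,L(\{s\le T:H_s=i\})$, and define $\ell^*_i$ in the same way from $L^*$.

Let $a=b-\varepsilon\mathbf 1_S$, where $\varepsilon\ge0$ and $S\subset E$. Let $J_a$ be the set $J$ of Lemma 3 on $[0,T]$, with $B=b_H$ and $A=a_H$. The computation (8), with the restart property at $\tau_y$, gives for every strategy
$$\mathbb E\,L(J_a)=\sum_ip_i(a)\,\ell_i,\qquad\mathbb E\,L([0,T]\setminus J_a)=\sum_i(1-p_i(a))\,\ell_i. \tag{10}$$

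First apply Lemma 3 with $\varepsilon=0$, $L=0$ and $R_t=\sup_{s\le t}(-X_s)^+$. It gives $R^*_T-L^*(J_b)\le\bar X$. Since $L^*_T\le\bar X+R^*_T$, we get $L^*([0,T]\setminus J_b)\le2\bar X$. By (10),
$$(1-1/\beta)\,\mathbb EL^*_T\le2\,\mathbb E\bar X<\infty .$$
So $R^*_T\le\max_ib_i+\bar X+L^*_T$ is integrable, and the reflection is admissible.

Now let $(L,R)$ be admissible. The $\ell_i$ are finite, since $L_T\le\bar X+R_T$. Lemma 3 and (10) give
$$\mathbb E[R^*_T-R_T]\le\sum_ip_i(b-\varepsilon\mathbf 1_S)\,(\ell^*_i-\ell_i)+\varepsilon .$$
Average over $S$ with the weights $\theta_S$ and let $\varepsilon\downarrow0$. By (9),
$$\beta\,\mathbb E[R^*_T-R_T]\le\sum_i(\ell_i^*-\ell_i)=\mathbb E[L^*_T-L_T].$$
That is, $\mathbb E[L_T-\beta R_T]\le\mathbb E[L^*_T-\beta R^*_T]$. ∎
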